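\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\bar{\mathcal E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\de}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\BC}{{\rm BC}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

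\title{\bf\Large Localization of Bott-Chern classes\\ without Hermitian connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract\,:}
Let a singular holomorphic distribution of corank $q$ act on a holomorphic vector bundle away from its singular set. Corr\^ea and Suwa proved a residue theorem for the Bott-Chern classes of degree greater than $q$, assuming that the action extends to a Hermitian connection. We prove a residue theorem with no metric hypothesis. It applies to every flat action, in particular to the Bott and Camacho-Sad actions of every foliation. It holds for the polynomials in $J^2$, where $J$ is the ideal spanned by the Chern monomials of degree greater than $q$. We show that no other polynomial has this property if $q\le 2$ and, for all $q$, if the degree lies outside the interval $[2q+2,3q]$. For an individual flat action we give a necessary and sufficient condition for localization in each degree greater than $q$. In the Hermitian case we enlarge the range of degrees and show that, above the lowest degree, the residues do not depend on the metric.

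\section{Introduction}

The residue theory of singular holomorphic foliations goes back to Baum and Bott \cite{BB}. Where a foliation of codimension $q$ is regular, the Chern polynomials of degree greater than $q$ vanish on suitable connections, so that the corresponding de~Rham classes are concentrated on the singular set (cf. \cite{Su}, and \cite{KLW} for a treatment by currents). The Dolbeault version, which also covers non-involutive distributions, is in \cite{ABST}. On a non-K\"ahler manifold both versions may lose information that is retained by the Bott-Chern classes of \cite{BC}. These finer classes are localized at the zeros of a section in \cite{An}.

For distributions, the Bott-Chern residue theorem is due to Corr\^ea and Suwa \cite[Theorem 7.3]{CS}. It says that, if a distribution of corank $q$ acts on a bundle $E$ away from the singular set $S$, and if the action extends to a \emph{Hermitian} connection, then $\vp_\BC(E)$ is a sum of residues at $S$ whenever $\deg\vp>q$. The hypothesis is a strong one. For the normal bundle of a foliation it asks for a transverse metric invariant by holonomy, and a single leaf with hyperbolic holonomy rules it out. Moreover the residues depend a priori on the metric \cite[Remark 7.1]{CS}.

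The purpose of this paper is to find what is true without the metric. We assume only that the action is \emph{flat} (Definition \ref{defflat}). This follows from the Hermitian hypothesis, and it always holds for the Bott and Camacho-Sad actions of a foliation. Give $c_i$ the degree $i$ and let $J\subset\C[c_1,c_2,\dots]$ be the ideal spanned by the monomials of degree greater than $q$. Our main result is the residue theorem for all $\vp\in J^2$ (Theorem \ref{main}). The residues are given by an explicit formula, once $\vp$ is written as a sum of products, and do not depend on the connection or the metric used in it. For a bundle of rank $l$ the theorem covers every $\vp$ of degree greater than $\max(3q,q+l)$, and for a line bundle every degree greater than $2q+1$. For the other elements of $J$ we identify the exact obstruction to localization (Theorem \ref{van}). It vanishes on compact K\"ahler manifolds (Corollary \ref{kaehler}).

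We then prove a converse (Theorem \ref{sharp}). If $\vp\notin J^2$ has degree at most $2q+1$ or greater than $3q$, the residue formula for $\vp$ fails for a flat action of a non-singular foliation on a compact manifold. One further example shows that $J^2$ is exactly the set of polynomials that are always localized when $q\le2$, and for every $q$ among the polynomials in $c_1$ and $c_2$. We do not obtain the complete converse in degrees between $2q+2$ and $3q$ when $q\ge3$ (Remark \ref{open}). Without flatness no non-zero polynomial is always localized. Finally, under the hypothesis of \cite{CS} we replace $q$ by the corank $\hat q\le q$ of the involutive hull of the distribution, and prove that the residues are independent of the metric in degrees greater than $\hat q+1$ (Theorem \ref{hermres}).

Some of the ideas have close precedents. Products of two secondary classes are known to be trivial in Deligne cohomology \cite{EV} and, up to torsion, for differential characters \cite{ChS}. Lemma \ref{product} is a Bott-Chern analogue at the level of forms. Corr\^ea and Seade \cite[Theorem D]{CSe} recently used this principle, with the same ideal $J^2$ and the same bound $3q$, to prove the rationality of Baum-Bott residues in ordinary homology. Our obstruction is a secondary class of a foliated bundle as in \cite{KT}, and detecting such classes by cocompact lattices is a classical method (cf. \cite{As}, \cite{KT}).
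\medskip

The paper is organized as follows. Section \ref{secrel} recalls relative Bott-Chern cohomology and gives two lemmas on $\bp\de$-exactness. Section \ref{secch} collects what we need on difference forms. The vanishing theorems are proved in Section \ref{secvan} and the residue theorems in Section \ref{secloc}. In Section \ref{secex} we construct examples on higher rank analogues of Hopf manifolds and deduce the converse.

\section{Relative Bott-Chern cohomology and residues}\label{secrel}

Let $M$ be a complex manifold of dimension $n$ and $U$ an open set. We denote by $\cE^r(U)$ and $\cE^{a,b}(U)$ the spaces of $C^\infty$ forms of degree $r$ and of type $(a,b)$, and by $H^r(U)$ the complex de~Rham cohomology. We set
\[
\cE^r_{\ge k}=\bigoplus_{a\ge k}\cE^{a,r-a},\qquad \bE^r_{\ge k}=\bigoplus_{b\ge k}\cE^{r-b,b}.
\]
The classes of closed forms in these spaces make up subspaces $H^r_{\ge k}(U)$ and $\bar H^r_{\ge k}(U)$ of $H^r(U)$.

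For forms of the same type we write $\tau\equiv\tau'$ if $\tau-\tau'\in\operatorname{Im}\de+\operatorname{Im}\bp$. The Bott-Chern cohomology $H^{k,k}_\BC(U)$ consists of the closed $(k,k)$-forms modulo $\operatorname{Im}\bp\de$. The Aeppli cohomology $H^{k,k}_{\rm A}(U)$ consists of the $\bp\de$-closed ones modulo $\equiv$.

For a $(2k-2)$-form $\gamma$, let $\gamma^\circ$ be its component of type $(k-1,k-1)$. Then
\begin{equation}\label{circ}
\gamma^\circ=0\ \ \text{if}\ \ \gamma\in\cE^{2k-2}_{\ge k}+\bE^{2k-2}_{\ge k},\qquad \gamma^\circ\equiv0\ \ \text{if $\gamma$ is exact}.
\end{equation}

\subsection{Residues}

This subsection recalls material from \cite[Sections 3 and 4]{CS}.

\paragraph{Relative classes\,:}
Let $S$ be a closed set in $M$ and $U_0=M\ssm S$. A relative cocycle is a pair $(\omega,\tau)$, where $\omega\in\cE^{k,k}(M)$ is closed, $\tau\in\cE^{k-1,k-1}(U_0)$ and $\omega=\bp\de\tau$ on $U_0$. It is a coboundary if there is $\eta\in\cE^{k-1,k-1}(M)$ with $\omega=\bp\de\eta$ on $M$ and $\tau\equiv\eta$ on $U_0$. The quotient $H^{k,k}_\BC(M,U_0)$ is the relative cohomology of \cite{CS} for the covering $\{U_0,M\}$. We have the morphism
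\[
j^*:H^{k,k}_\BC(M,U_0)\longrightarrow H^{k,k}_\BC(M),\qquad [(\omega,\tau)]\mapsto[\omega].
\]
A class is \emph{localized at $S$} if it is in the image of $j^*$, that is, if it restricts to zero in $H^{k,k}_\BC(U_0)$.

\paragraph{The residue of a relative class\,:}
Suppose $S$ is compact with finitely many connected components $S_\lambda$. Let $H^{n-k,n-k}_{\rm A}[S_\lambda]$ be the inductive limit of the Aeppli cohomology over the neighborhoods of $S_\lambda$. Let $\xi$ be a $\bp\de$-closed $(n-k,n-k)$-form on an open set $W$ with $W\cap S=S_\lambda$. Take a $C^\infty$ function $\rho$ on $W$ which is $0$ near $S_\lambda$ and $1$ outside a compact set. The residue of $(\omega,\tau)$ at $S_\lambda$ is the functional
\begin{equation}\label{res}
\xi\mapsto\int_W\big(\omega-\bp\de(\rho\tau)\big)\wedge\xi
=\int_{R_\lambda}\omega\wedge\xi-\int_{\de R_\lambda}(\de\tau\wedge\xi+\tau\wedge\bp\xi).
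\end{equation}
Here $R_\lambda\subset W$ is a compact neighborhood of $S_\lambda$ with smooth boundary.

The form $\omega-\bp\de(\rho\tau)$ is closed with compact support, so the functional vanishes if $\xi\equiv0$. Changing $\rho$ alters this form by $\bp\de$ of a compactly supported form, which does not affect the integral. Taking $\rho=1$ outside a compact subset of the interior of $R_\lambda$, we get the equality in \eqref{res} from Stokes' formula. For a coboundary with $\tau=\eta+\de a+\bp b$, the form is $\bp\de\big((1-\rho)\eta+\de\rho\wedge a+\bp\rho\wedge b\big)$ and the integral is zero. Thus the residue is an element of $H^{n-k,n-k}_{\rm A}[S_\lambda]^*$ depending only on the relative class. It is the residue of \cite{CS}, as the two boundary integrands differ by $\frac12d(\tau\wedge\xi)$.

If $M$ is compact, integration gives an isomorphism $\varPhi:H^{k,k}_\BC(M)\to H^{n-k,n-k}_{\rm A}(M)^*$ (cf. \cite{Schw}). Using one function $\rho$ on all of $M$ we obtain
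\begin{equation}\label{sum}
\sum_\lambda(i_\lambda)_*\Res\big((\omega,\tau);S_\lambda\big)=\varPhi[\omega],
\end{equation}
where $i_\lambda:S_\lambda\hookrightarrow M$ is the inclusion.

\subsection{Two lemmas on exactness}

\begin{lemma}\label{criterion}
Let $\omega$ be a $(k,k)$-form on $U$ with $\omega=dT=dT'$, where $T\in\cE^{2k-1}_{\ge k}(U)$ and $T'\in\bE^{2k-1}_{\ge k}(U)$. Then $\omega$ is $\bp\de$-exact if and only if
\[
[T-T']\in H^{2k-1}_{\ge k}(U)+\bar H^{2k-1}_{\ge k}(U).
\]
If $T-T'=d\gamma$, then $\omega=\bp\de\gamma^\circ$.
\end{lemma}

\begin{proof}
If $\omega=\bp\de\tau$, the forms $T-\de\tau\in\cE^{2k-1}_{\ge k}$ and $T'+\bp\tau\in\bE^{2k-1}_{\ge k}$ are closed, and their difference is $T-T'-d\tau$.

Conversely let $T-T'=a+a'+d\gamma$ with $a\in\cE^{2k-1}_{\ge k}$ and $a'\in\bE^{2k-1}_{\ge k}$ closed. The components of type $(k,k-1)$ satisfy
\[
T^{k,k-1}=a^{k,k-1}+\de\gamma^\circ+\bp\gamma^{k,k-2}.
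\]
The $(k,k)$-components of $dT=\omega$ and $da=0$ are $\bp T^{k,k-1}=\omega$ and $\bp a^{k,k-1}=0$. Applying $\bp$ we get $\omega=\bp\de\gamma^\circ$.
\end{proof}

\begin{lemma}\label{product}
Let $\omega_1=dT$ be of type $(a,a)$ and $\omega_2=dT'$ of type $(b,b)$, where $T\in\cE^{2a-1}_{\ge a}(U)$ and $T'\in\bE^{2b-1}_{\ge b}(U)$. Set $\tau=(T'\wedge T)^\circ$. Then
\[
\omega_1\wedge\omega_2=\bp\de\tau.
\]
Modulo $\equiv$, the form $\tau$ is unchanged if an element of $d\cE^{2a-2}_{\ge a}$ is added to $T$ or an element of $d\bE^{2b-2}_{\ge b}$ is added to $T'$.
\end{lemma}

\begin{proof}
Let $k=a+b$. The forms $\omega_2\wedge T\in\cE^{2k-1}_{\ge k}$ and $T'\wedge\omega_1\in\bE^{2k-1}_{\ge k}$ are primitives of $\omega_1\wedge\omega_2$, and
\begin{equation}\label{dTT}
\omega_2\wedge T-T'\wedge\omega_1=d(T'\wedge T).
\end{equation}
So Lemma \ref{criterion} gives the formula. For $\sigma\in\cE^{2a-2}_{\ge a}$ we have $T'\wedge d\sigma=\omega_2\wedge\sigma-d(T'\wedge\sigma)$, hence $(T'\wedge d\sigma)^\circ\equiv0$ by \eqref{circ}. The other case is symmetric.
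\end{proof}

\section{Characteristic forms and difference forms}\label{secch}

Let $\cR=\C[c_1,c_2,\dots]$ and $\cR_l=\C[c_1,\dots,c_l]$, graded by $\deg c_i=i$. Polynomials are taken to be homogeneous, and $\bar\vp$ is obtained from $\vp$ by conjugating the coefficients.

Let $E$ be a holomorphic vector bundle of rank $l$. For $\vp\in\cR$ of degree $k$ and a connection $\na$ with curvature $K$, we obtain $\vp(\na)$ by substituting the Chern forms, which are zero for $i>l$. We write $\vp(\na)=\hat\vp(K,\dots,K)$ with $\hat\vp$ symmetric, multilinear and invariant. A \emph{$(1,0)$-connection} is one whose matrix in a holomorphic frame has type $(1,0)$. The entries of its curvature lie in $\cE^2_{\ge1}$.

A Hermitian metric $h$ is compatible with a unique $(1,0)$-connection $\na^h$, whose curvature has type $(1,1)$. We set $\vp(h)=\vp(\na^h)$. The Chern forms of $\na^h$ are real, so that $\overline{\bar\vp(h)}=\vp(h)$. The class of $\vp(h)$ in $H^{k,k}_\BC$ is the Bott-Chern class $\vp_\BC(E)$. These classes are independent of $h$ and satisfy the Whitney formula for holomorphic exact sequences \cite{BC}.

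\paragraph{Difference forms\,:}
For a path $\na_t$, $0\le t\le1$, of $(1,0)$-connections we set
\[
s_\vp(t)=k\,\hat\vp(\dot\na_t,K_t,\dots,K_t)\in\cE^{2k-1}_{\ge k},\qquad\text{so that}\quad\frac d{dt}\vp(\na_t)=ds_\vp(t).
\]
The difference form $\vp(\na_0,\na_1)$ is $\int_0^1s_\vp(t)\,dt$ for the affine path.

For two metrics $h$ and $h'$, let $h_t=(1-t)h+th'$, let $K_t$ be the curvature of $\na^{h_t}$ and define the endomorphism $g_t$ by $\dot h_t(\cdot,\cdot)=h_t(g_t\cdot,\cdot)$. The Bott-Chern form is
\begin{equation}\label{bcform}
\vp(h,h')=\int_0^1m_\vp(t)\,dt,\qquad m_\vp(t)=k\,\hat\vp(g_t,K_t,\dots,K_t).
\end{equation}
It satisfies (cf. \cite{BC}, \cite[Proposition 6]{Do})
\begin{equation}\label{bccoc}
\bp\de\vp(h,h')=\vp(h')-\vp(h),\qquad\vp(h,h')+\vp(h',h'')\equiv\vp(h,h'').
\end{equation}

For two forms in $\cE^{2k-1}_{\ge k}$ we write $T_1\sim T_2$ if $T_1-T_2\in d\cE^{2k-2}_{\ge k}$. The following identities are standard modulo exact forms. We need them for this finer relation.

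\begin{lemma}\label{diff}
Let $\vp,\chi\in\cR$, and let all connections be $(1,0)$-connections.
\begin{enumerate}
\item[\rm(1)] $\vp(\na_0,\na_1)+\vp(\na_1,\na_2)\sim\vp(\na_0,\na_2)$.
\item[\rm(2)] $\vp(\na^h,\na^{h'})\sim\de\vp(h,h')$.
\item[\rm(3)] If $\vp(\na_0)=0$, then $(\chi\vp)(\na_0,\na_1)\sim\chi(\na_1)\wedge\vp(\na_0,\na_1)$.
\item[\rm(4)] If $\vp(h)=0$, then $(\chi\vp)(h,h')\equiv\chi(h')\wedge\vp(h,h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a family of connections with parameters $(t,u)$, let $A_t$ and $A_u$ be the partial derivatives. The Bianchi identity gives
\[
\frac{\de}{\de u}\hat\vp(A_t,K,\dots,K)-\frac{\de}{\de t}\hat\vp(A_u,K,\dots,K)=(k-1)\,d\hat\vp(A_u,A_t,K,\dots,K),
\]
and the right side is in $d\cE^{2k-2}_{\ge k}$. Integrate over the affine homotopy between two piecewise smooth paths with the same end points. We find that $\int s_\vp\,dt$ depends only on the end points, up to $\sim$. This proves (1).

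For the path $\na_t=\na^{h_t}$ we have $\dot\na_t=\na_t^{1,0}g_t$ and $\na^{1,0}_tK_t=0$. Hence $s_\vp=\de m_\vp$, which proves (2).

For (3), put $T(t)=\int_0^ts_\vp$, so that $dT(t)=\vp(\na_t)$. Then
\[
\frac d{dt}\big(\chi(\na_t)\wedge T(t)\big)=d\big(s_\chi\wedge T(t)\big)+s_\chi\wedge\vp(\na_t)+\chi(\na_t)\wedge s_\vp
=d\big(s_\chi\wedge T(t)\big)+s_{\chi\vp}.
\]
The form $s_\chi\wedge T(t)$ has holomorphic degree at least $\deg\chi\vp$, and (3) follows by integration.

For (4), put $\mu(t)=\int_0^tm_\vp$, so that $\bp\de\mu=\vp(h_t)$, and integrate
\[
\frac d{dt}\big(\chi(h_t)\wedge\mu\big)=\bp\de m_\chi\wedge\mu+\chi(h_t)\wedge m_\vp
=m_{\chi\vp}+\bp(\de m_\chi\wedge\mu)+\de(m_\chi\wedge\bp\mu).\qedhere
\]
\end{proof}

\section{Vanishing theorems}\label{secvan}

\subsection{Flat actions}

Let $U$ be a complex manifold and $F\subset TU$ a holomorphic subbundle of corank $q$. Following \cite{CS}, an \emph{action} of $F$ on a holomorphic bundle $E$ is a $\C$-bilinear operation $\alpha(v,s)$ on $C^\infty$ sections $v$ of $F$ and $s$ of $E$ such that
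\[
\alpha(fv,s)=f\alpha(v,s),\qquad\alpha(v,fs)=v(f)s+f\alpha(v,s),
\]
and such that $\alpha(v,s)$ is holomorphic where $v$ and $s$ are. An \emph{$F$-connection} is a $(1,0)$-connection with $\na_vs=\alpha(v,s)$ for $v$ in $F$. Such connections always exist.

\begin{definition}\label{defflat}
A \emph{Bott connection} is an $F$-connection whose curvature satisfies $K(v,w)=0$ for $v,w$ in $F$. The action is \emph{flat} if it admits a Bott connection.
\end{definition}

For sections $v,w$ of $F$ and any $F$-connection we have
\begin{equation}\label{KF}
K(v,w)s=\alpha(v,\alpha(w,s))-\alpha(w,\alpha(v,s))-\na_{[v,w]}s.
\end{equation}
So for involutive $F$ we recover the usual flatness of a partial connection, and then every $F$-connection is a Bott connection. The Bott action on $TU/F$ and the Camacho-Sad action of a foliation on the normal bundle of an invariant submanifold are flat by the Jacobi identity. For arbitrary $F$, a Hermitian $F$-connection is a Bott connection, since its curvature has type $(1,1)$.

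Let $J\subset\cR$ be the ideal spanned by the monomials of degree greater than $q$. The next lemma is Bott's vanishing theorem (cf. \cite{BB}), whose proof does not use involutivity.

\begin{lemma}\label{bott}
If $\na$ and $\na'$ are Bott connections and $\vp\in J$, then $\vp(\na)=0$ and $\vp(\na,\na')=0$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of forms generated by the $(1,0)$-forms annihilating $F$. Then $I^{q+1}=0$. Let $\theta$ be the matrix of $\na$ in a holomorphic frame. For a holomorphic section $v$ of $F$ the matrix $\theta(v)$ is holomorphic, so the contraction of $K^{1,1}=\bp\theta$ with $v$ is zero. Thus $K$ vanishes on $F\oplus T^{0,1}U$, and its entries lie in $I$. By \eqref{KF} the segment from $\na$ to $\na'$ consists of Bott connections, and the entries of $\na'-\na$ lie in $I$. Hence both forms lie in $I^{\deg\vp}=0$.
\end{proof}

Fix a Bott connection $\na$ and an arbitrary Hermitian metric $h$. For $\vp\in J$ of degree $k$ we set
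\begin{equation}\label{T}
T_\vp=\vp(\na,\na^h)\in\cE^{2k-1}_{\ge k}(U),\qquad T'_\vp=\overline{T_{\bar\vp}}\in\bE^{2k-1}_{\ge k}(U).
\end{equation}
By Lemma \ref{bott}, $dT_\vp=dT'_\vp=\vp(h)$. We thus have the secondary class
\[
u_\vp=[T_\vp-T'_\vp]\in H^{2k-1}(U).
\]
Lemmas \ref{product} and \ref{criterion} now give\,:

\begin{theorem}\label{van}
Let $E$ have a flat action of $F$ and let $\vp$ have degree $k>q$.
\begin{enumerate}
\item[\rm(1)] If $\vp\in J^2$, then $\vp_\BC(E)=0$. More precisely, if $\vp=\sum_i\vp_i\psi_i$ with $\vp_i,\psi_i\in J$, then
\[
\vp(h)=\bp\de\sum_i(T'_{\psi_i}\wedge T_{\vp_i})^\circ.
\]
\item[\rm(2)] In general, $\vp_\BC(E)=0$ if and only if $u_\vp\in H^{2k-1}_{\ge k}(U)+\bar H^{2k-1}_{\ge k}(U)$.
\end{enumerate}
\end{theorem}

The ideal $J^2$ is spanned by monomials. The first part of the following lemma is essentially \cite[Lemma 4.1]{CSe}.

\begin{lemma}\label{monomial}
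Let $k\ge2q+2$.
\begin{enumerate}
\item[\rm(1)] If $k>3q$, every monomial of degree $k$ in $c_1,\dots,c_{k-q-1}$ lies in $J^2$.
\item[\rm(2)] Every monomial of degree $k$ in $c_1,c_2$ lies in $J^2$, except $c_2^{q+1}$ for $q$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of degree $k$ lies in $J^2$ exactly when it has a divisor with degree in $[q+1,k-q-1]$.

(1) A factor $c_j$ with $j>q$ is such a divisor. If there is none, multiply factors until the degree first exceeds $q$. It is then at most $2q\le k-q-1$.

(2) If $c_1$ occurs, there are divisors of every degree up to $k$. Otherwise there are divisors of every even degree, and the interval contains an even number unless it is a single odd number.
\end{proof}

\subsection{Hermitian actions}

Let $\hat F_x\subset T_xU$ be spanned by the values at $x$ of the local holomorphic sections of $F$ and of their iterated brackets. Let $\hat q$ be the least integer such that $\hat F_x$ has codimension at most $\hat q$ for $x$ in a dense set. Thus $\hat q\le q$. For a contact distribution, for instance, $q=1$ and $\hat q=0$.

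\begin{theorem}\label{hermvan}
Suppose $\na^h$ and $\na^{h'}$ are $F$-connections for the same action, and let $\vp$ have degree $k$. Then $\vp(h)=0$ if $k>\hat q$, and $\vp(h,h')=0$ if $k>\hat q+1$.
\end{theorem}

\begin{proof}
The curvature $K$ of $\na^h$ has type $(1,1)$, so $K(v,\cdot)=0$ for $v$ in $F$ by the proof of Lemma \ref{bott}. If $K(v,\cdot)=K(w,\cdot)=0$ for vector fields $v$ and $w$, the Bianchi identity evaluated on $(v,w,z)$ reduces to $K([v,w],z)=0$. Hence $K(v,\cdot)=0$ for all $v\in\hat F_x$. A product of more than $\hat q$ entries of $K$ therefore vanishes on a dense set, and so everywhere. This gives the first assertion.

The connection $\na^h$ is an $F$-connection if and only if $v(h(s,s'))=h(\alpha(v,s),s')$ for $v$ in $F$ and local holomorphic sections $s,s'$. This condition is linear in $h$, so it holds for all the metrics $h_t$ in \eqref{bcform}. Each term of $m_\vp(t)$ contains $k-1$ entries of $K_t$, and the second assertion follows.
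\end{proof}

\section{Localization and residues}\label{secloc}

Let $S$ be a closed set in $M$ and $F$ a non-singular distribution of corank $q$ on $U_0=M\ssm S$. The main case is that of a singular distribution, i.e., a coherent subsheaf of the tangent sheaf, with singular set $S$ and non-singular part $F$. Let $E$ be a holomorphic vector bundle of rank $l$ on $M$ with a flat action of $F$ on $U_0$.

\paragraph{The localized class\,:}
Take a Bott connection $\na$ on $U_0$ and any Hermitian metric $h$ for $E$ on $M$. The forms \eqref{T} are defined on $U_0$. Let $\vp=\sum_i\vp_i\psi_i$ have degree $k$, with $\vp_i,\psi_i\in J$, and set
\begin{equation}\label{tau}
\tau=\sum_i(T'_{\psi_i}\wedge T_{\vp_i})^\circ.
\end{equation}
By Theorem \ref{van} the pair $(\vp(h),\tau)$ is a relative cocycle. We denote its class in $H^{k,k}_\BC(M,U_0)$ by $\vp_\BC(E;F)$, the expression $\sum\vp_i\psi_i$ being understood.

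\begin{proposition}\label{indep}
The class $\vp_\BC(E;F)$ does not depend on $\na$ or on $h$. It depends on the expression of $\vp$ only through the element $\sum\vp_i\otimes\psi_i$ of $J\otimes_\cR J$.
\end{proposition}

\begin{proof}
It suffices to treat one product $\vp_1\psi_1$. Write $T=T_{\vp_1}$, $T'=T'_{\psi_1}$, $\omega_1=\vp_1(h)$ and $\omega_2=\psi_1(h)$. By Lemmas \ref{diff}\,(1) and \ref{bott}, a change of Bott connection alters $T$ and $T'$ only in the way allowed in Lemma \ref{product}. So it does not alter the class.

Let $\tilde h$ be another metric, and mark the corresponding forms with a tilde. The forms $\mu=\vp_1(h,\tilde h)$ and $\nu=\overline{\bar\psi_1(h,\tilde h)}$ are defined on $M$ and satisfy
\[
\tilde\omega_1-\omega_1=\bp\de\mu,\qquad\tilde\omega_2-\omega_2=-\bp\de\nu.
\]
By Lemma \ref{diff}\,(1), (2) and Lemma \ref{product}, we may compute $\tilde\tau$ with $\tilde T=T+\de\mu$ and $\tilde T'=T'+\bp\nu$. The forms $\tilde T'\wedge\bp\mu$ and $\de\nu\wedge T$ lie in $\bE^{2k-2}_{\ge k}$ and $\cE^{2k-2}_{\ge k}$. Hence by \eqref{circ},
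\[
\tilde\tau-\tau\equiv(\tilde T'\wedge\de\mu+\bp\nu\wedge T)^\circ=(\tilde T'\wedge d\mu+d\nu\wedge T)^\circ\equiv\tilde\omega_2\wedge\mu-\nu\wedge\omega_1.
\]
The last form is defined on $M$, and its image by $\bp\de$ is $\tilde\omega_1\wedge\tilde\omega_2-\omega_1\wedge\omega_2$. So the two cocycles differ by a coboundary.

Finally, by Lemmas \ref{diff}\,(3) and \ref{product}, the expressions $(\chi\vp_1)\psi_1$ and $\vp_1(\chi\psi_1)$ both give the class of $\chi(h)\wedge(\omega_1\wedge\omega_2,\tau)$.
\end{proof}

\paragraph{The residue theorem\,:}
Combining the above with \eqref{res}, \eqref{sum} and Lemma \ref{monomial}, we obtain the main result.

\begin{theorem}\label{main}
Let $M$ be a complex manifold of dimension $n$, $S$ a closed set and $F$ a non-singular holomorphic distribution of corank $q$ on $M\ssm S$. Let $E$ be a holomorphic vector bundle of rank $l$ on $M$ with a flat action of $F$ on $M\ssm S$. Let $\vp=\sum\vp_i\psi_i\in J^2$ have degree $k$. Then $\vp_\BC(E)=j^*\vp_\BC(E;F)$. If $S$ is compact with finitely many connected components $S_\lambda$, then\,{\rm:}
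\begin{enumerate}
\item[\rm(1)] there are residues $\Res_{\vp_\BC}(F,E;S_\lambda)\in H^{n-k,n-k}_{\rm A}[S_\lambda]^*$, given by
\[
\xi\mapsto\int_{R_\lambda}\vp(h)\wedge\xi-\int_{\de R_\lambda}(\de\tau\wedge\xi+\tau\wedge\bp\xi)
\]
with $\tau$ as in \eqref{tau}. They are independent of $\na$ and $h$, and are determined by the bundle and the action near $S_\lambda$\,{\rm;}
\item[\rm(2)] if $M$ is compact,
\[
\sum_\lambda(i_\lambda)_*\Res_{\vp_\BC}(F,E;S_\lambda)=\varPhi(\vp_\BC(E))\qquad\text{in}\ \ H^{n-k,n-k}_{\rm A}(M)^*.
\]
\end{enumerate}
This applies to every $\vp\in\cR_l$ of degree $k>\max(3q,q+l)$. For $l=1$ it applies to every $k>2q+1$, and for $l=2$ to every $k>2q+2$.
\end{theorem}

For example, let $F$ come from any singular foliation of codimension $q$, and let $L$ be the determinant line bundle of its normal sheaf. The theorem gives a Baum-Bott formula for $c_1(L)^k$ in Bott-Chern cohomology for all $k\ge2q+2$.

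In many cases the expression of $\vp$ is immaterial as well.

\begin{proposition}\label{expr}
In Theorem {\rm\ref{main}}, the class $\vp_\BC(E;F)$ is independent of the expression of $\vp$ if $k\ge2(q+l)$, and so always for line bundles. The residue at $S_\lambda$ is independent of it if the \v Cech cohomology $H^{2n-2k+1}(S_\lambda;\C)$ is zero, or if $S_\lambda$ is a submanifold admitting a K\"ahler metric.
\end{proposition}

\begin{proof}
For the first assertion we may set $c_i=0$ for $i>l$. Let $J_l=J\cap\cR_l$ and $Q=\cR_l/J_l$. The kernel of $J_l\otimes_{\cR_l}J_l\to J_l^2$ is $\operatorname{Tor}_2^{\cR_l}(Q,Q)$. It is computed by the Koszul complex $Q\otimes_\C Q\otimes\bigwedge(e_1,\dots,e_l)$, where $e_i$ has degree $i$ and boundary $c_i\otimes1-1\otimes c_i$. The term with $\bigwedge^2$ is zero in degrees greater than $2q+2l-1$. Now apply Proposition \ref{indep}.

For the second, suppose $\sum\vp_i\psi_i=0$ and let $\gamma=\sum T'_{\psi_i}\wedge T_{\vp_i}$. By \eqref{dTT} and Lemma \ref{diff}\,(3), $d\gamma=d\sigma+d\sigma'$ with $\sigma\in\cE^{2k-2}_{\ge k}$ and $\sigma'\in\bE^{2k-2}_{\ge k}$. So $w=\gamma-\sigma-\sigma'$ is closed and $w^\circ=\tau$. The value of the residue on $\xi$ is
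\[
-\int_W\bp\de(\rho w)\wedge\xi=-\int_W\bp(d\rho\wedge w)\wedge\xi=-\int_Wd\rho\wedge w\wedge\bp\xi.
\]
The form $\bp\xi$ is closed. Under either hypothesis it is exact after shrinking $W$; in the K\"ahler case we use the $\de\bp$-lemma on $S_\lambda$. As $d\rho\wedge w$ is closed with compact support, the integral is zero.
\end{proof}

\paragraph{The K\"ahler case\,:}
By Theorem \ref{van}\,(2), a class $\vp_\BC(E)$ of degree $k>q$ is localized at $S$ if and only if $u_\vp\in H^{2k-1}_{\ge k}(U_0)+\bar H^{2k-1}_{\ge k}(U_0)$.

\begin{corollary}\label{kaehler}
If $M$ is compact K\"ahler, $S$ is analytic and the action is flat, then $\vp_\BC(E)$ is localized at $S$ for every $\vp$ of degree $k>q$.
\end{corollary}

\begin{proof}
The space $H^{2k-1}(U_0)$ has a mixed Hodge structure with weights at least $2k-1$ (cf. \cite{De}, and \cite{Fu} for the K\"ahler case). The $k$-th step of its Hodge filtration is defined by logarithmic forms, and so is contained in $H^{2k-1}_{\ge k}(U_0)$. In a pure Hodge structure of weight at least $2k-1$, the $k$-th step and its conjugate span everything. By induction along the weight filtration the same is true in $H^{2k-1}(U_0)$.
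\end{proof}

\paragraph{Hermitian residues\,:}
Suppose now that $\na^{h_0}$ is an $F$-connection for some metric $h_0$ on $E|_{U_0}$. If $k>\hat q$, the pair $(\vp(h),\vp(h_0,h))$ is a relative cocycle by Theorem \ref{hermvan}. For $k>q$ it is the cocycle of \cite{CS}. By \eqref{bccoc} its class is independent of $h$, and replacing $h_0$ by another such metric $h_0'$ changes it by the class of $(0,\vp(h_0',h_0))$. Theorem \ref{hermvan} and \eqref{sum} therefore give\,:

\begin{theorem}\label{hermres}
Suppose $E|_{U_0}$ has a Hermitian $F$-connection $\na^{h_0}$, and let $\vp$ have degree $k>\hat q$. Then $\vp_\BC(E)$ is localized at $S$ by the class of $(\vp(h),\vp(h_0,h))$. If $M$ is compact and $S$ has finitely many components, the residues of this class add up to $\varPhi(\vp_\BC(E))$. If $k>\hat q+1$, the class and its residues are independent of $h_0$.
\end{theorem}

\begin{remark}
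{\bf 1.} If $\na=\na^{h_0}$ and $\vp\in J^2$, the two localizations agree. Indeed, the computation in Proposition \ref{indep}, made on $U_0$ for the metrics $h_0$ and $h$, gives $\tau\equiv\sum\psi_i(h)\wedge\vp_i(h_0,h)$. By Lemma \ref{diff}\,(4) this is $\equiv\vp(h_0,h)$.
\smallskip

\noindent
{\bf 2.} The class $\vp_\BC(E;F)$ refines the classical localizations. Take the part of \eqref{dTT} of holomorphic degree at least $k$ and use Lemma \ref{diff}\,(3). This gives $\de\tau\sim\vp(\na,\na^h)$. So the map $(\omega,\tau)\mapsto(\omega,\de\tau)$ sends $\vp_\BC(E;F)$ to the de~Rham localization of \cite{Su} and to the Dolbeault localization of \cite{ABST}.
\end{remark}

\section{Examples and optimality}\label{secex}

In this section Chern classes are taken in Bott-Chern cohomology. On a given manifold, let $\fn\subset\bigoplus_kH^{k,k}_\BC$ be the ideal generated by the Chern classes of positive degree of flat bundles. By \eqref{T} with $q=0$ and Lemma \ref{product}, we have $\fn^2=0$.

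\subsection{Analogues of Hopf manifolds}

Let $r\ge2$ and let $G$ be $SL_r(\C)$ or, for even $r$, the symplectic group $Sp_r(\C)\subset SL_r(\C)$. By Borel's theorem \cite{Bo}, $G$ has a discrete cocompact subgroup $\Gamma_0$. Let $\Gamma=\Gamma_0\times2^\Z\subset GL_r(\C)$.

Let $Z$ be the space of injective linear maps $A:\C^r\to\C^N$. The group $GL_r(\C)$ acts on it freely and properly by $g\cdot A=Ag^{-1}$, and the quotient is a Grassmannian. If $X$ is a connected complex manifold with a holomorphic action of $G$, we let $\Gamma$ act on $X$ through $\Gamma_0$ and set
\[
M_X=\Gamma\backslash(Z\times X),\qquad\pi:M_X\longrightarrow Y=\Gamma\backslash Z.
\]
If $G=SL_r(\C)$ and $X$ is compact, then $M_X$ is compact, because $\Gamma$ is cocompact in $GL_r(\C)$.

The sets $Z\times\{x\}$ define a non-singular foliation of $M_X$ of codimension $\dim X$. A $G$-equivariant bundle on $X$ induces a bundle on $M_X$, denoted by the same letter, on which this foliation has a flat action. The standard representation of $G$ gives a flat bundle $V$ of rank $r$ on $Y$, and by pull-back on $M_X$.

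\begin{lemma}\label{hodge}
If $k>\dim X$ and $N\ge r+k$, then $H^{2k-1}_{\ge k}(M_X)=0$.
\end{lemma}

\begin{proof}
We claim that $H^b(M_X,\Omega^a)=0$ for $a\ge k$ and $b\le k-1$. This suffices. Indeed, the component of lowest holomorphic degree of a closed form in $\cE^{2k-1}_{\ge k}$ is $\bp$-closed, so it can be removed by subtracting an exact form, and we repeat.

Let $D\subset X$ be a coordinate polydisc. The complement of $Z\times D$ in $\C^{rN}\times D$ is analytic of codimension $N-r+1\ge k+1$. By Scheja's theorem \cite{Sch}, removing an analytic set of codimension $c$ from a manifold does not change the cohomology of a locally free sheaf in degrees at most $c-2$. So $H^b(Z\times D,\Omega^a)$ is zero for $1\le b\le k-1$, and is $\Omega^a(\C^{rN}\times D)$ for $b=0$.

Let $\kappa(A,x)=(A/2,x)$. Since $a>\dim X$, every term of a holomorphic $a$-form $\beta$ on $\C^{rN}\times D$ contains the differential of an entry of $A$. Hence $(\kappa^*)^m\beta=O(2^{-m})$ locally uniformly, and $1-\kappa^*$ is invertible by the geometric series. The exact sequence of the infinite cyclic covering gives $H^b((Z/2^\Z)\times D,\Omega^a)=0$ for $b\le k-1$. The Leray spectral sequence of the projection to $X$ gives the same vanishing on $(Z/2^\Z)\times X$. The Cartan-Leray spectral sequence of the $\Gamma_0$-covering then gives it on $M_X$.
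\end{proof}

\begin{lemma}\label{borel}
Let $T=T_{c_r}$ be the form \eqref{T} for the flat connection of $V$. For a suitable metric $h$, the class $u=[T-\bar T]$ is non-zero in $H^{2r-1}(Y)$.
\end{lemma}

\begin{proof}
A $G$-orbit in $Z$ gives a compact complex submanifold $O=\Gamma_0\backslash G$ of $Y$. The columns of $g\in G$ form a holomorphic frame of $V|_O$, in which the flat connection has the matrix $\theta=g^{-1}dg$. Choose $h$ so that this frame is orthonormal. On $O$, the segment from the flat connection to $\na^h$ has the matrix $(1-t)\theta$ and the curvature $-t(1-t)\theta\wedge\theta$. So $T|_O$ is a non-zero multiple of the bi-invariant holomorphic form
\[
\hat c_r(\theta,\theta\wedge\theta,\dots,\theta\wedge\theta).
\]
By the theorem of Cartan and Chevalley, the form obtained in this way from an invariant polynomial on a reductive Lie algebra is zero only if the polynomial is decomposable \cite[Chapter VI]{GHV}. The invariant polynomials of $G$ are freely generated by $c_2,c_3,\dots,c_r$ or by $c_2,c_4,\dots,c_r$. Hence $T|_O\ne0$.

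By complete reducibility, the wedge pairing into the top degree is non-degenerate on the bi-invariant holomorphic forms, and these forms are closed. So there is a closed holomorphic form $T^*$ on $O$ such that $\Theta=T\wedge T^*$ is a holomorphic volume form. Then
\[
\int_O(T-\bar T)\wedge T^*\wedge\bar\Theta=\int_O\Theta\wedge\bar\Theta\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{detect}
Suppose $H^*(X)$ is finite dimensional and the restriction $H^*(M_X)\to H^*(X)$ to a fiber is surjective. Let $\gamma$ be a closed $(d,d)$-form on $M_X$ with non-zero class in $H^{2d}(X)$, and let $k=r+d$. If $k>\dim X$ and $N\ge r+k$, then $c_r(V)\cdot[\gamma]\ne0$ in $H^{k,k}_\BC(M_X)$.
\end{proposition}

\begin{proof}
The form $\pi^*c_r(h)\wedge\gamma$ has the primitives $\pi^*T\wedge\gamma\in\cE^{2k-1}_{\ge k}$ and $\pi^*\bar T\wedge\gamma\in\bE^{2k-1}_{\ge k}$. Their difference has the class $\pi^*u\smallsmile[\gamma]$, which is non-zero by Lemma \ref{borel} and the Leray-Hirsch theorem. The space $H^{2k-1}_{\ge k}(M_X)$ and its conjugate are zero by Lemma \ref{hodge}. We conclude by Lemma \ref{criterion}.
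\end{proof}

From now on $N$ is taken large enough for this proposition to apply.

\subsection{Classes that are not localized}

For integers $\mathbf m=(m_1,\dots,m_l)$ let $\vp(\mathbf m)$ be the value of $\vp$ on their elementary symmetric functions. If $0\ne\vp\in\cR_l$, then $\vp(\mathbf m)\ne0$ for some $\mathbf m$. For a line bundle $L$ and $\vp$ of degree $k$,
\begin{equation}\label{split}
\vp_\BC(L^{m_1}\oplus\dots\oplus L^{m_l})=\vp(\mathbf m)\,c_1(L)^k.
\end{equation}

\begin{example}\label{exline}
Let $q\ge1$, $r=q+1$, $G=SL_r(\C)$ and $X=\PP^q$ with the standard action. Let $L$ be the hyperplane bundle and $x=c_1(L)$ on the compact manifold $M_X$. Since $V\otimes L$ has a nowhere vanishing holomorphic section,
\[
x^r+c_1(V)x^{r-1}+\dots+c_r(V)=0.
\]
In particular $x^r\in\fn$. Multiplying by $x^q$ and using $\fn^2=0$, we get
\[
x^{2q+1}=-c_r(V)\,x^q,
\]
which is non-zero by Proposition \ref{detect}. Thus $L$ has a flat action of a foliation of codimension $q$, and $x^k\ne0$ for all $k\le2q+1$. The determinant of the normal bundle of the foliation is $L^{q+1}$, so the same is true of it.

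For $q=0$ we use the Hopf surface $(\C^2\ssm\{0\})/2^\Z$ and the pull-back $L$ of the hyperplane bundle of $\PP^1$, as in \cite[Section 8]{CS}. This bundle is flat. Its class $x$ is represented by a non-zero semi-positive form, so $x\ne0$ by the maximum principle.
\end{example}

\begin{example}\label{exbig}
Let $\vp$ have degree $k\ge2q+2$, and suppose the largest index $r$ for which $c_r$ occurs in $\vp$ satisfies $r\ge k-q$. Then $r\ge2$ and $e=k-r\le q<r$. So $\vp=c_r\psi+\vp'$ with $\psi,\vp'\in\cR_{r-1}$ and $\psi\ne0$ of degree $e$.

Let $G=SL_r(\C)$ act trivially on $X=\PP^q$, so that $M_X=Y\times\PP^q$, and let $x=c_1(\cO(1))$. Choose $\mathbf m$ with $\psi(\mathbf m)\ne0$ and set $E=V\oplus\bigoplus_i\cO(m_i)$. The class $\vp_\BC(E)\,x^{q-e}$ is a polynomial of degree $r+q$ in $x$ and the $c_j(V)$. As $\fn^2=0$ and $x^{q+1}=0$, only the monomial $c_r(V)x^q$ survives. Among $c_1(E),\dots,c_r(E)$ only the last involves $c_r(V)$. Therefore, by Proposition \ref{detect},
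\[
\vp_\BC(E)\,x^{q-e}=\psi(\mathbf m)\,c_r(V)\,x^q\ne0.
\]

On the same manifold, the bundle $E'=V\otimes\cO(1)$ has rank $r$ and satisfies $c_r(E')c_1(E')^q=r^qc_r(V)x^q\ne0$.
\end{example}

The next example is modeled on the fact that the curvature of an instanton vanishes on a family of null planes \cite{W}.

\begin{example}\label{exsymp}
Let $q=2m\ge2$, $r=q+2$ and $G=Sp_r(\C)$. Let $X$ be the space of $2$-planes $P\subset\C^r$ on which the symplectic form $\langle\ ,\ \rangle$ is non-degenerate. It has dimension $2q$. As $X=G/(Sp_2(\C)\times Sp_q(\C))$, it retracts onto the quaternionic projective space $\mathbb{HP}^m$. So its cohomology has the basis $1,y,\dots,y^m$, where $y$ is the second Chern class of the tautological bundle $P$.

On $M_X$ we have $V=P\oplus P^\perp$ and $c_1(P)=0$. Hence
\[
0=c_r(P^\perp)=\sum_{i=0}^{m+1}c_{2i}(V)(-y)^{m+1-i}.
\]
In particular $y^{m+1}\in\fn$. Multiplying by $y^m$ we get $y^{q+1}=\pm c_r(V)y^m$. This class has degree $2q+2>\dim X$, so it is non-zero by Proposition \ref{detect}.

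We now produce the distribution. For a section $s$ of $P$ on $X$, write $ds=\na s+\beta s$ according to $\C^r=P\oplus P^\perp$. Then $\na$ is a $G$-invariant holomorphic connection, and $\beta$ identifies $TX$ with $\Hom(P,P^\perp)$. Differentiating $\langle\na s,s'\rangle=\langle ds,s'\rangle$ gives
\[
\langle K(v,w)s,s'\rangle=\langle\beta(w)s,\beta(v)s'\rangle-\langle\beta(v)s,\beta(w)s'\rangle.
\]
Let $\tilde X$ be the space of pairs $(P,\Lambda)$ with $\Lambda\subset P^\perp$ Lagrangian. The kernel of the surjection $T\tilde X\to\Hom(P,P^\perp/\Lambda)$ induced by $\beta$ is an invariant distribution of corank $2m=q$. By the above formula the curvature vanishes on it. We obtain a distribution $F$ of corank $q$ on $M_{\tilde X}$, and $\na$ defines a flat action of $F$ on $P$.

Finally, $y^{q+1}$ remains non-zero on $M_{\tilde X}$. Indeed, the fibers of $M_{\tilde X}\to M_X$ are compact, of dimension $f$ say, and $\det\Lambda^*$ is ample on them. Multiplication by $c_1(\Lambda^*)^f$ followed by integration along the fibers is, up to a positive constant, a left inverse of the pull-back in Bott-Chern cohomology.
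\end{example}

In all these examples $S$ is empty, so a class is localized only if it is zero. We thus have the following converse to Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $q\ge0$ and let $\vp\notin J^2$ have degree $k\ge1$.
\begin{enumerate}
\item[\rm(1)] Suppose that $k\le2q+1$, or that $k>3q$, or that some $c_j$ with $j\ge k-q$ occurs in $\vp$. Then there are a compact complex manifold, a non-singular holomorphic foliation of codimension $q$ on it and a bundle $E$ with a flat action such that $\vp_\BC(E)\ne0$.
\item[\rm(2)] Suppose that $q\le2$, or that $\vp\in\C[c_1,c_2]$. Then there are a complex manifold, a non-singular holomorphic distribution of corank $q$ on it and a bundle $E$ with a flat action such that $\vp_\BC(E)\ne0$.
\end{enumerate}
Moreover, in Theorem {\rm\ref{main}} the bound $k>2q+1$ for $l=1$ and the bound $k>q+l$ for $l\ge2q$ are best possible.
\end{theorem}

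\begin{proof}
(1) If $k\le2q+1$, use Example \ref{exline} and \eqref{split}. Let $k\ge2q+2$. If $k>3q$, some $c_j$ with $j\ge k-q$ occurs in $\vp$ by Lemma \ref{monomial}\,(1). Whenever this happens, Example \ref{exbig} applies.

(2) We may assume that (1) does not apply, so that $2q+2\le k\le3q$ and $q\ge2$. If $q=2$, then $k=6$ and $\vp\in\cR_3$, and the monomials of degree $6$ containing $c_3$ lie in $J^2$. So in both cases $\vp$ is congruent modulo $J^2$ to a polynomial in $c_1,c_2$. By Lemma \ref{monomial}\,(2), $q$ is even and $\vp-ac_2^{q+1}\in J^2$ for some $a\ne0$. By Theorem \ref{van}\,(1), the bundle of Example \ref{exsymp} has $\vp_\BC(P)=ay^{q+1}\ne0$.

For the last assertion, Example \ref{exline} treats all $k\le2q+1$ in every rank. If $q+l\ge2q+2$, the bundle $E'$ of Example \ref{exbig} with $r=l$ treats $k=q+l$.
\end{proof}

\begin{remark}\label{open}
{\bf 1.} Theorem \ref{sharp} leaves open the case where $q\ge3$, $2q+2\le k\le3q$ and $\vp$ is congruent modulo $J^2$ to a polynomial in $c_1,\dots,c_q$ which involves more than $c_1$ and $c_2$. The first instances are $c_2c_3^2$ and $c_3^3$ for $q=3$. We also do not know whether Example \ref{exsymp} can be replaced by a foliation. Our examples have large dimension, and no optimality is claimed for a fixed $n$.
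\smallskip

\noindent
{\bf 2.} Flatness cannot be dropped for any $\vp\ne0$. Take $r>\deg\vp$ and $G=SL_r(\C)$. Let $L$ and $Q$ be the tautological line bundle and quotient bundle on $\PP^{r-1}$, and let $M$ be the quotient by $\Gamma$ of the frame bundle of $L\oplus Q$. Then $M$ is compact and $L\oplus Q$ becomes flat on it. So the summand $L$ has a holomorphic connection, which gives an action of any distribution. As $L\oplus Q$ is $C^\infty$ trivial, $M\to\PP^{r-1}$ has a $C^\infty$ section, and $c_1(L)^{r-1}\ne0$ even in de~Rham cohomology. Now use \eqref{split} and the fibers of $M\times\PP^q\to\PP^q$.
\end{remark}

\subsection{A residue outside the Hermitian case}

We end with a foliation to which Theorem \ref{main} applies and the theorem of \cite{CS} does not. Take the compact manifold $M=M_{\PP^2}$ of Example \ref{exline}, with $r=3$. The map $(A,\ell)\mapsto A\ell$ induces a submersion $f:M\to\PP^{N-1}$. The bundle $L'=f^*\cO(1)$ differs from $L$ by a flat line bundle, so $c_1(L')-x\in\fn$. Since $x^3\in\fn$ and $\fn^2=0$, we have $c_1(L')^4=x^4\ne0$. The images of this class in de~Rham and Dolbeault cohomology vanish by \eqref{T}, because $L'$ has a flat action of a non-singular foliation of codimension $2$.

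Consider the pull-back by $f$ of the foliation of codimension one defined by
\[
\lambda_1\frac{dz_1}{z_1}+\lambda_2\frac{dz_2}{z_2}+\lambda_3\frac{dz_3}{z_3},\qquad\lambda_1+\lambda_2+\lambda_3=0,\quad\lambda_2/\lambda_1\notin\mathbb R.
\]
Its singular set $S$ is the inverse image of $\bigcup_{i<j\le3}\{z_i=z_j=0\}$, and its normal line bundle is $E=(L')^3$. The leaf in $\{z_1=0\}$ has linear holonomy $\exp(-2\pi\sqrt{-1}\,\lambda_2/\lambda_1)$ around $\{z_2=0\}$. This number does not have modulus one, so the Bott action on $E$ has no Hermitian connection.

Nevertheless $c_1^4\in J^2$ for $q=1$. By Theorem \ref{main} and Proposition \ref{expr}, the class $c_1(E)^4=81\,x^4$ has canonical residues along $S$. Their sum is non-zero, although the corresponding Chern and Atiyah classes are zero.

\end{document}
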